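\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\GC}{G_{\mathbb{C}}}
\newcommand{\MG}{M/\!\!/G}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\LARGE A short proof of asymptotic unitarity in\\[4pt]
``quantization commutes with reduction''}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a compact Lie group $G$ act on a prequantized compact K\"ahler manifold
$M$, freely on the zero-set of the moment map. Hall and Kirwin [Comm. Math.
Phys. \textbf{275} (2007)] proved that, with half-forms, the natural map from
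invariant quantum states on $M$ to quantum states on $\MG$ is invertible for
small $\hbar$ and becomes unitary as $\hbar\to0$. Without half-forms, the
defect of unitarity is the volume of the $G$-orbits.

We give a short proof of these results, including the exact norm formulas and
the uniform convergence of their densities. It rests on two elementary
inequalities, one from convexity and one from the group law. Together they
show that an invariant section over the stable set extends holomorphically
\emph{by zero}, and that the densities are continuous up to $\hbar=0$. No
projective embedding, removable singularity theorem, Morse lemma or Bergman
kernel is needed.
\end{abstract}

\section{Introduction}

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold of complex
dimension $n$, and let $\ell$ be a Hermitian holomorphic line bundle on $M$
whose Chern connection $\nabla$ has curvature $-i\omega$. The quantum states at
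$\hbar=1/k$ form the space $\Hol(M;\ell^{\otimes k})$ of holomorphic sections
of $\ell^{\otimes k}$.

A compact group $G$ of symmetries can be divided out in two ways. One may pass
to the invariant states, or one may quantize the symplectic quotient $\MG$
using the induced bundle $\hat\ell$. Guillemin and Sternberg \cite{GS} found a
natural isomorphism between the two resulting vector spaces. It does not in
general respect the inner products, even as $k\to\infty$. Hall and Kirwin
\cite{HK} showed that the leading discrepancy disappears when both
quantizations are corrected by half-forms.

The purpose of this paper is to prove their theorem by elementary means. We
first state the results and outline the argument, and then explain what is
taken from earlier work.

\subsection{Main results}

Our hypotheses are those of \cite{HK}. The group $G$ is compact and connected,
of dimension $d$, and acts on $M$ by holomorphic isometries. For $\xi$ in its
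Lie algebra $\g$, let $X^\xi$ be the generating vector field. There is an
equivariant moment map $\Phi:M\to\g^*$, whose components satisfy
$d\phi_\xi=\omega(X^\xi,\cdot)$. The action lifts to a holomorphic unitary
action on $\ell$ obeying the prequantization rule
\begin{equation}\label{lift}
\nabla_t(e^{t\xi}v)=i\phi_\xi\,e^{t\xi}v,\qquad v\in\ell .
\end{equation}
The zero-set $Z=\Phi^{-1}(0)$ is nonempty, $0$ is a regular value, and $G$ acts
freely on $Z$. Then $\MG=Z/G$ is a K\"ahler manifold of complex dimension
$n-d$, and $\hat\ell=(\ell|_Z)/G$ is a prequantum bundle on it. We identify
invariant functions on $Z$ with functions on $\MG$. One such function is the
Riemannian volume of the orbits,
\[
V(x)=\vol(G\cdot x).
\]

Write $\varepsilon$ and $\hat\varepsilon$ for the Liouville volume forms of $M$
and $\MG$. The inner products of sections over these two manifolds are,
respectively,
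\[
(k/2\pi)^{n/2}\int_M(s_1,s_2)\,\varepsilon
\qquad\text{and}\qquad
(k/2\pi)^{(n-d)/2}\int_{\MG}(s_1,s_2)\,\hat\varepsilon ,
\]
linear in the second argument. The Guillemin--Sternberg map
$A_k:\Hol(M;\ell^{\otimes k})^G\to\Hol(\MG;\hat\ell^{\otimes k})$ is given by
restriction to $Z$. The next three statements are Theorems 1.1--1.3 of
\cite{HK}. The densities $I_k$ and $J_k$ in them are the explicit integrals
introduced in that paper; see \eqref{IJ} below.

\begin{theorem}\label{thmI}
For large $k$, every $s\in\Hol(M;\ell^{\otimes k})^G$ satisfies
\[
\|s\|^2=(k/2\pi)^{(n-d)/2}\int_{\MG}|A_ks|^2\,I_k\,\hat\varepsilon .
\]
As $k\to\infty$, we have $I_k\to2^{-d/2}V$ uniformly on $\MG$.
\end{theorem}

For the other two statements, assume that the canonical bundle $K$ of $M$ has a
square root $\sqrt K$ to which the action of $G$ on $K$ lifts. Section
\ref{sec:half} recalls how this determines a square root of the canonical
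bundle $\widehat K$ of $\MG$ and a natural map
\[
B_k:\Hol(M;\ell^{\otimes k}\otimes\sqrt K)^G\longrightarrow
\Hol(\MG;\hat\ell^{\otimes k}\otimes\sqrt{\widehat K}).
\]

\begin{theorem}\label{thmB}
For large $k$, the map $B_k$ is bijective.
\end{theorem}

\begin{theorem}\label{thmJ}
For large $k$, every $r\in\Hol(M;\ell^{\otimes k}\otimes\sqrt K)^G$ satisfies
\[
\|r\|^2=(k/2\pi)^{(n-d)/2}\int_{\MG}|B_kr|^2\,J_k\,\hat\varepsilon .
\]
As $k\to\infty$, we have $J_k\to1$ uniformly on $\MG$.
\end{theorem}

Asymptotic unitarity of $B_k$ in operator norm follows at once, and the same
argument compares Toeplitz operators on $M$ and $\MG$ (Corollary
\ref{operators}). The norm formulas also hold for small $k$ (Section
\ref{sec:discussion}).

Here is the idea of the proof. We move away from $Z$ by an element $e^{i\xi}$
of the complexified group $\GC$. By convexity, this shrinks vectors in
$\ell^{\otimes k}$ exponentially in $|\xi|$, at a rate proportional to $k$. On
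the other hand, $e^{i\xi}$ is a product of about $|\xi|$ elements of a fixed
compact set. It therefore distorts distances, volumes and half-forms at most
exponentially in $|\xi|$, at a rate independent of $k$. For large $k$ the first
effect wins. As a result, invariant sections over $\GC\cdot Z$ vanish to second
order at the boundary of that set, which gives Theorem \ref{thmB}. The same
comparison lets us apply dominated convergence to $I_k$ and $J_k$, which gives
the two limits.

\subsection{Prior results}

The role of the orbit volume was found by Flude \cite{Flude}, in a formal
computation, and by Paoletti \cite{Paoletti}, Charles \cite{Charles} (for tori)
and Ma and Zhang \cite{MZ}. Ma and Zhang allow $\ell^{\otimes k}$ to be twisted
by any equivariant bundle, and they deduce an asymptotic isometry from an
expansion of the invariant Bergman kernel. Bijectivity of the twisted map for
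large $k$ is a theorem of Zhang \cite{Zhang}; see also Teleman \cite{Teleman}.
Kirwin \cite[Sec.~1.2]{Kirwin} explains how these results give a second proof
that $B_k$ is asymptotically unitary. From this line of work we borrow the idea
of treating $\sqrt K$ as just one twist among others.

The direct proof in \cite{HK} is the closest to ours. We keep its definition of
$B_k$ and its plan of integrating along $\GC$-orbits. Lemmas \ref{polar} and
\ref{comparison} below are statements from \cite{HK}, which we reprove. The
convexity that we use goes back to Kempf and Ness \cite{KN} and to \cite{GS}.
What changes is the analysis, in three places.
\begin{enumerate}
\item To extend sections, \cite{HK} follows \cite{GS}: an existence theorem for
invariant sections places the unstable set inside a hypersurface, and Riemann's
extension theorem then applies. We use only that the unstable set is closed,
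invariant and disjoint from $Z$. We do not even need it to have measure zero.
\item To bound the Jacobian in the orbit integrals, \cite[Sec.~5.1]{HK} embeds
$M$ equivariantly in projective space and estimates matrix entries in the
Fubini--Study metric. Here the bound comes from the group law, by the same
inequality that extends the sections.
\item To obtain uniform limits, \cite[Sec.~5]{HK} splits off a tail, applies
the Morse--Bott lemma and follows the error terms. We use the textbook
rescaling of a Laplace integral on all of $\g$ at once. Uniformity is then
just continuity on a compact set.
\end{enumerate}
I have not found the extension argument, or this use of a single inequality for
all three purposes, in the literature.

Kirwin \cite{Kirwin} studies the higher terms of $I_k$ and $J_k$, taking the
tail estimate from \cite{HK}. He gives a closed formula for the Jacobian from
which an exponential bound could be read off. Its derivation in the arXiv
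version differentiates $e^{i(\xi+t\eta)}$ by the rule for commuting $\xi$ and
$\eta$, so we use the general rule \eqref{duhamel} instead. Singular quotients,
which we do not consider, are studied by Li \cite{Li} and Galasso
\cite{Galasso}. Hsiao, Huang, Ma and Marinescu \cite{HHMM} have recently proved
that $A_k$ is bijective under weaker positivity assumptions, starting from a
microlocal Fredholm theorem.

\section{Preliminaries}

This section sets up polar coordinates on the stable set. It then describes the
Guillemin--Sternberg map, with an arbitrary twist, as restriction to that set.

\subsection{K\"ahler reduction}

We use two standard facts about the complexification $\GC$. First, the polar
decomposition $(\xi,g)\mapsto e^{i\xi}g$ is a diffeomorphism
$\g\times G\to\GC$ \cite[Chaps.~VI--VII]{Knapp}. Second, a holomorphic action
of $G$ on $M$, or on a holomorphic line bundle over $M$, extends to a
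holomorphic action of $\GC$, with $X^{i\xi}=JX^\xi$ \cite[Secs.~4--5]{GS}. (The
reason is the same for every line bundle. The generators and their images under
$J$ are fiberwise linear vector fields over a compact base, hence complete, and
$G$ and $\GC$ have the same fundamental group.) By analytic continuation, a
$G$-invariant holomorphic section over $M$ is $\GC$-invariant.

For the metric $\omega(\cdot,J\cdot)$, the gradient of $\phi_\xi$ is $JX^\xi$.
Hence
\begin{equation}\label{gradient}
\frac{d}{dt}\,\phi_\xi(e^{it\xi}y)=|X^\xi|^2(e^{it\xi}y),\qquad y\in M .
\end{equation}
It also follows that if $x\in Z$ and $W_x=T_x(G\cdot x)$, then $JW_x$ is the
normal space of $Z$. So there are orthogonal decompositions
\begin{equation}\label{split}
T_xM=JW_x\oplus T_xZ,\qquad T_xZ=W_x\oplus H_x ,
\end{equation}
with $JH_x=H_x$. The K\"ahler structure of the quotient is the one that makes
the projection $H_x\to T_{[x]}(\MG)$ a complex-linear isometry \cite{GS}. In
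particular, $Z\to\MG$ is a Riemannian submersion, and for invariant functions
$u$ Fubini's theorem gives
\begin{equation}\label{fubini}
\int_Zu\,d\!\vol_Z=\int_{\MG}u\,V\,\hat\varepsilon .
\end{equation}

Give $\g$ an $\Ad$-invariant inner product for which $G$ has volume $1$, and let
$d\xi$ be the associated Lebesgue measure. For $x\in Z$, the orbit map
$G\to G\cdot x$ is a diffeomorphism with constant Jacobian. Therefore
\begin{equation}\label{volume}
\text{the map }\g\to W_x,\ \xi\mapsto X^\xi_x,\text{ multiplies volumes by }V(x).
\end{equation}

\begin{lemma}\label{polar}
The stable set $M_s=\GC\cdot Z$ is open, and $\Lambda(\xi,x)=e^{i\xi}x$ defines
a diffeomorphism $\Lambda:\g\times Z\to M_s$.
\end{lemma}

\begin{proof}
By \eqref{split}, the action map $\GC\times Z\to M$ is a submersion along
$\{1\}\times Z$, and so everywhere by equivariance. It factors smoothly through
$\Lambda$, since $e^{i\xi}g\,x=\Lambda(\xi,gx)$. Thus $\Lambda$ is a submersion
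with image $M_s$, and a local diffeomorphism because $\dim(\g\times Z)=2n$.

Suppose $e^{i\xi}x=e^{i\xi'}x'$, and write $e^{-i\xi'}e^{i\xi}=e^{i\eta}g$. The
path $e^{it\eta}gx$, $0\le t\le1$, begins and ends in $Z$, where $\phi_\eta=0$.
By \eqref{gradient}, $X^\eta_{gx}=0$, so $\eta=0$. Uniqueness of the polar
decomposition now gives $\xi=\xi'$, and then $x=x'$.
\end{proof}

It follows that $p(e^{i\xi}x)=[x]$ defines a submersion $p:M_s\to\MG$ whose
fibers are free $\GC$-orbits. At $x\in Z$, its differential kills
$W_x\oplus JW_x$ and is complex-linear on $H_x$. By invariance it is
complex-linear everywhere. Thus $p$ is a holomorphic principal $\GC$-bundle.

\subsection{Quantum reduction with a twist}

By a \textbf{twist} we mean a $G$-equivariant holomorphic line bundle $E$ on $M$
with an invariant Hermitian metric. It descends along $p$ to the holomorphic
line bundle
\[
E^\red=(E|_{M_s})/\GC=(E|_Z)/G ,
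\]
whose holomorphic sections are the $\GC$-invariant holomorphic sections of $E$
over $M_s$. In particular $\ell^\red=\hat\ell$. (This is also the holomorphic
structure given by the descended connection, since invariant holomorphic frames
are parallel along the $(0,1)$-vectors of $H_x\otimes\mathbb C$.) Restriction
from $M$ to $M_s$ is therefore a linear map
\[
R_k:\Hol(M;\ell^{\otimes k}\otimes E)^G\longrightarrow
\Hol(\MG;\hat\ell^{\otimes k}\otimes E^\red).
\]
For the trivial twist, $R_k=A_k$, and $|A_ks|^2([x])=|s|^2(x)$ for $x\in Z$.

\section{The metaplectic correction}\label{sec:half}

In this section we identify $B_k$ with $R_k$ for the twist $\sqrt K$, and we
compare pointwise magnitudes. This is the only part of the proof that is
specific to half-forms.

Regard $(TM,J)$ as a holomorphic vector bundle, so that $K_y$ consists of the
alternating complex $n$-linear forms on $T_yM$. Fix an orthonormal basis
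$\xi_1,\dots,\xi_d$ of $\g$. Over $M_s$, the fields $X^{\xi_j}$ are a
holomorphic frame for $\ker dp$. The contraction
\[
\alpha\longmapsto\alpha(X^{\xi_1},\dots,X^{\xi_d},\,\cdot\,,\dots,\,\cdot\,)
\]
is thus a holomorphic isomorphism $K|_{M_s}\cong p^*\widehat K$. It commutes
with $\GC$, because $g_*X^\xi=X^{\Ad(g)\xi}$ and $\det\Ad=1$ (on the compact
connected group $G$, and hence on $\GC$). So $K^\red\cong\widehat K$, and
\[
\sqrt{\widehat K}:=(\sqrt K)^\red
\]
is a square root of $\widehat K$. With this identification, the map $B_k$ of
\cite[Thm.~3.1]{HK} is $R_k$ for $E=\sqrt K$.

Half-forms on $M$ carry the $G$-invariant metric determined by
\begin{equation}\label{halfmetric}
|\nu|^4\,\varepsilon=|\nu^2\wedge\bar\nu^2| ,
\end{equation}
and half-forms on $\MG$ carry the metric defined in the same way from
$\hat\varepsilon$.

\begin{lemma}\label{comparison}
For $r\in\Hol(M;\ell^{\otimes k}\otimes\sqrt K)^G$ and $x\in Z$,
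\[
|B_kr|^2([x])=2^{-d/2}\,V(x)\,|r|^2(x).
\]
\end{lemma}

\begin{proof}
Let $\nu\in\sqrt K_x$ have image $\hat\nu$ in $\sqrt{\widehat K}$. On
$\mathbb C$, the density $|dz\wedge d\bar z|$ is twice the area element. So
\eqref{halfmetric} says that $|\nu|^2=2^{n/2}|\nu^2(e_1,\dots,e_n)|$ for any
unitary basis $e_1,\dots,e_n$ of $T_xM$. By \eqref{split} we may take an
orthonormal basis of $W_x$ followed by a unitary basis of $H_x$. The same
formula on $\MG$, together with \eqref{volume}, gives
\[
|\hat\nu|^2
=2^{(n-d)/2}\,|\nu^2(X^{\xi_1},\dots,X^{\xi_d},e_{d+1},\dots,e_n)|
=2^{-d/2}\,V(x)\,|\nu|^2 .
\]
The map $\ell_x\to\hat\ell_{[x]}$ is an isometry, so the lemma follows.
\end{proof}

\section{Norm decompositions}

From now on $E$ is any twist. We show that $R_k$ is bijective for large $k$, and
we express inner products on $M$ as integrals over $\MG$.

Define smooth functions $\rho$, $w$ and $\tau$ on $\g\times Z$ by
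\begin{align*}
|e^{i\xi}v|^2&=e^{-\rho(\xi,x)}\,|v|^2\quad\text{for }v\in\ell_x,\\
|e^{i\xi}v|^2&=w(\xi,x)\,|v|^2\quad\ \text{for }v\in E_x,\\
\Lambda^*\varepsilon&=\tau\,d\xi\,d\!\vol_Z\quad\ \ \text{as measures}.
\end{align*}
All three are invariant under $(\xi,x)\mapsto(\Ad(g)\xi,gx)$ for $g\in G$. By
definition, $\GC$-invariant sections of $\ell^{\otimes k}\otimes E$ over $M_s$
satisfy
\begin{equation}\label{magnitude}
(s_1,s_2)(e^{i\xi}x)=e^{-k\rho(\xi,x)}\,w(\xi,x)\,(s_1,s_2)(x).
\end{equation}
For a continuous $G$-invariant function $f$ on $M$, define an invariant function
on $Z$ by
\begin{equation}\label{D}
D_k(f)(x)=(k/\pi)^{d/2}\int_\g f(e^{i\xi}x)\,e^{-k\rho(\xi,x)}\,
w(\xi,x)\,\tau(\xi,x)\,d\xi .
\end{equation}

\begin{theorem}\label{decomposition}
The following hold for all sufficiently large $k$.
\begin{enumerate}
\item[(a)] The map $R_k$ is bijective, and each element of
$\Hol(M;\ell^{\otimes k}\otimes E)^G$ vanishes outside $M_s$.
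\item[(b)] The integral \eqref{D} converges absolutely, and for any two such
elements $s_1,s_2$,
\[
\langle s_1,fs_2\rangle=(k/2\pi)^{(n-d)/2}\int_{\MG}
2^{-d/2}\,V\,(s_1,s_2)|_Z\;D_k(f)\,\hat\varepsilon .
\]
\end{enumerate}
\end{theorem}

The densities of the introduction are
\begin{equation}\label{IJ}
I_k=2^{-d/2}\,V\,D_k(1)\ \text{ for trivial }E,\qquad
J_k=D_k(1)\ \text{ for }E=\sqrt K .
\end{equation}
To compare with \cite[Thms.~4.2 and 4.3]{HK}, note that
$\rho(\xi,x)=2\int_0^1\phi_\xi(e^{it\xi}x)\,dt$ by \eqref{rhoprime} below. Also,
for $E=\sqrt K$, \eqref{halfmetric} shows that $w^{-2}$ is the Jacobian of
$e^{i\xi}:M\to M$ at $x$. Thus
$w=\exp\{-\frac12\int_0^1(\operatorname{div}JX^\xi)(e^{it\xi}x)\,dt\}$, and
\eqref{IJ} gives exactly the functions of \cite{HK}. We will not need this
expression for $w$.

\subsection{Growth estimates}

The next lemma contains the two inequalities on which everything depends.

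\begin{lemma}\label{growth}
There are constants $c,C>0$ such that for all $\xi\in\g$ and $x\in Z$:
\begin{enumerate}
\item[(a)] $\displaystyle\rho(\xi,x)=\int_0^12(1-t)\,|X^\xi|^2(e^{it\xi}x)\,dt
\ \ge\ c\min(|\xi|^2,|\xi|)$;
\item[(b)] the numbers $w(\xi,x)$ and $\tau(\xi,x)$, and the Lipschitz constant
of $e^{i\xi}:M\to M$, are all at most $Ce^{C|\xi|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v\in\ell_x$, the curve $z\mapsto e^{z\xi}v$ is holomorphic. Its
covariant derivative in the imaginary direction is therefore $i$ times the one
in the real direction, and \eqref{lift} gives
$\nabla_t(e^{it\xi}v)=-\phi_\xi\,e^{it\xi}v$. Hence
\begin{equation}\label{rhoprime}
\frac{d}{dt}\,\rho(t\xi,x)=2\phi_\xi(e^{it\xi}x).
\end{equation}
Both $\rho(t\xi,x)$ and this derivative vanish at $t=0$. The stated identity is
now Taylor's formula, with the second derivative supplied by \eqref{gradient}.

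The action is free on $M_s$. So there is $c>0$ with $|X^\xi|^2\ge c|\xi|^2$, for
all $\xi$, on the compact set $\Lambda(\{|\eta|\le1\}\times Z)$. For $\xi\ne0$,
the path $e^{it\xi}x$ stays in this set up to time $T=\min(1,1/|\xi|)$. Thus
$\rho(\xi,x)\ge c|\xi|^2(2T-T^2)\ge c|\xi|^2T$.

(b) By compactness, the elements $e^{i\eta}$ with $|\eta|\le1$ act on the fibers
of $E$ and of $TM$ with norm at most some $a\ge1$. Write
$e^{i\xi}=(e^{i\xi/m})^m$, where $m$ is the integer with $|\xi|<m\le1+|\xi|$.
Then $e^{i\xi}$ acts on both bundles with norm at most $a^{1+|\xi|}$. This
bounds $w$ and the Lipschitz constant.

For $\eta\in\g$ and $Y\in T_xZ$, the usual formula for the derivative of the
exponential map gives
\begin{equation}\label{duhamel}
d\Lambda_{(\xi,x)}(\eta,Y)=(e^{i\xi})_*Y
+\int_0^1(e^{i(1-t)\xi})_*\,JX^\eta_{e^{it\xi}x}\,dt .
\end{equation}
So $\|d\Lambda\|$ is at most a constant times $a^{1+|\xi|}$, and
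$\tau\le\|d\Lambda\|^{2n}$.
\end{proof}

\subsection{Extension by zero}

\begin{proof}[Proof of Theorem \ref{decomposition}]
Let $k\ge5C/c$. Lemma \ref{growth} gives $\rho(\xi,x)\ge c(|\xi|-1)$, and
therefore
\begin{equation}\label{decay}
e^{-k\rho(\xi,x)}\,w(\xi,x)\le Ce^{kc}\,e^{-4C|\xi|}.
\end{equation}

(a) Since $M$ is connected and $M_s$ is open and nonempty, $R_k$ is injective.
It remains to show that an invariant holomorphic section $s$ over $M_s$, when
extended by zero, is holomorphic on $M$.

The unstable set $N=M\setminus M_s$ is closed and $\GC$-invariant, and it lies
at a positive distance $\delta$ from $Z$. Fix $q\in N$. For any point
$y=e^{i\xi}x$ of $M_s$, the Lipschitz bound for $e^{-i\xi}$ gives
\[
\delta\le\dist(x,e^{-i\xi}q)=\dist(e^{-i\xi}y,e^{-i\xi}q)
\le Ce^{C|\xi|}\dist(y,q).
\]
Since $|s|$ is bounded on $Z$, \eqref{magnitude} and \eqref{decay} now yield
\[
|s|(y)\le C_1e^{-2C|\xi|}\le C_2\dist(y,q)^2 ,
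\]
with $C_1,C_2$ independent of $y$. The bound $|s|(y)\le C_2\dist(y,q)^2$ is
trivially true for $y\in N$ as well. In a holomorphic chart and frame, then, $s$
is complex differentiable at $q$, with derivative zero. So $s$ is complex
differentiable at every point of $M$; that is, it is holomorphic.

(b) Absolute convergence, uniformly in $x$, follows from \eqref{decay} and the
bound on $\tau$. By (a), the integral defining $\langle s_1,fs_2\rangle$ may be
taken over $M_s$. Changing variables by $\Lambda$ and using \eqref{magnitude},
we get
\[
(k/\pi)^{d/2}\int_Mf\,(s_1,s_2)\,\varepsilon
=\int_Z(s_1,s_2)\,D_k(f)\,d\!\vol_Z .
\]
Now apply \eqref{fubini} and multiply by $2^{-d/2}(k/2\pi)^{(n-d)/2}$.
\end{proof}

\section{Asymptotics}

We now let $k$ tend to infinity. The limit is the same for every twist.

\begin{theorem}\label{limit}
For each continuous $G$-invariant function $f$ on $M$, the functions $D_k(f)$
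converge to $f|_Z$ uniformly on $Z$.
\end{theorem}

The main results follow from this. Theorem \ref{thmB} is Theorem
\ref{decomposition}(a) for $E=\sqrt K$. Theorem \ref{thmI} is the case $f=1$,
with $E$ trivial, of Theorems \ref{decomposition}(b) and \ref{limit}. Theorem
\ref{thmJ} is the case $f=1$, $E=\sqrt K$, because Lemma \ref{comparison}
absorbs the factor $2^{-d/2}V$ into $|B_kr|^2$.

\begin{proof}[Proof of Theorem \ref{limit}]
Put $h=k^{-1/2}$ and substitute $\xi=h\eta$ in \eqref{D}. By the identity in
Lemma \ref{growth}(a), we have $D_k(f)(x)=F(h,x)$, where
\begin{align*}
F(h,x)&=\pi^{-d/2}\int_\g e^{-Q(h,\eta,x)}\,f(e^{ih\eta}x)\,
w(h\eta,x)\,\tau(h\eta,x)\,d\eta,\\
Q(h,\eta,x)&=\int_0^12(1-t)\,|X^\eta|^2(e^{ith\eta}x)\,dt .
\end{align*}
The integrand of $F$ is defined and continuous in $(h,\eta,x)$, including at
$h=0$. For $0<h\le1$,
\[
Q(h,\eta,x)=h^{-2}\rho(h\eta,x)\ge c\min(|\eta|^2,|\eta|/h)\ge c(|\eta|-1),
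\]
and the last bound persists at $h=0$. Lemma \ref{growth}(b) gives
$(w\tau)(h\eta,x)\le C^2e^{2Ch|\eta|}$. So for $0\le h\le h_0:=\min(1,c/(4C))$,
the integrand is dominated by a fixed multiple of $e^{-c|\eta|/2}$.

By dominated convergence, $F$ is continuous on the compact set
$[0,h_0]\times Z$, and hence uniformly continuous. Thus $D_k(f)\to F(0,\cdot)$
uniformly.

Finally, $Q(0,\eta,x)=|X^\eta_x|^2$ and $w(0,x)=1$. Since
$d\Lambda_{(0,x)}(\eta,Y)=JX^\eta_x+Y$, \eqref{split} and \eqref{volume} give
$\tau(0,x)=V(x)$. Using \eqref{volume} once more,
\[
F(0,x)=f(x)\,\pi^{-d/2}\int_\g e^{-|X^\eta_x|^2}\,V(x)\,d\eta
=f(x)\,\pi^{-d/2}\int_{W_x}e^{-|v|^2}\,dv=f(x).\qedhere
\]
\end{proof}

For completeness we derive the consequences for operators
\cite[Thms.~5.2--5.4]{HK}. For a continuous function $u$ on $\MG$, let
$\hat T_u$ be the Toeplitz operator, that is, multiplication by $u$ followed by
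orthogonal projection onto the holomorphic sections. Then
$\|\hat T_u\|\le\sup|u|$. For a continuous invariant function $f$ on $M$, let
$T_f^G$ be its Toeplitz operator on
$\Hol(M;\ell^{\otimes k}\otimes\sqrt K)^G$, and put $\hat f=f|_Z$.

\begin{corollary}\label{operators}
As $k\to\infty$, the following hold in operator norm.
\begin{enumerate}
\item[(a)] $\|B_k^*B_k-I\|\to0$ and $\|B_kB_k^*-I\|\to0$.
\item[(b)] $\|B_kT_f^GB_k^{-1}-\hat T_{\hat f}\|\to0$.
\item[(c)] If $\|A_kA_k^*-c_kI\|\to0$ for some constants $c_k$, then $V$ is
constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{decomposition}(b) and Lemma \ref{comparison} say that
$T_f^G=B_k^*\hat T_{D_k(f)}B_k$. Taking $f=1$ gives
$(B_kB_k^*)^{-1}=\hat T_{J_k}$, and $\|\hat T_{J_k}-I\|\le\sup|J_k-1|\to0$. This
proves (a), since $B_k^*B_k$ and $B_kB_k^*$ have the same eigenvalues. Next,
$B_kT_f^GB_k^{-1}=B_kB_k^*\,\hat T_{D_k(f)}$, so (b) follows from (a) and
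Theorem \ref{limit}.

For (c), and only here, we use peak sections, as \cite{HK} does. For each
$y\in\MG$ and all large $k$ there are unit vectors
$S_k\in\Hol(\MG;\hat\ell^{\otimes k})$ such that
$\langle S_k,uS_k\rangle\to u(y)$ for every continuous $u$
\cite[Sec.~5.1]{MM}. As above, $(A_kA_k^*)^{-1}=\hat T_{I_k}$. These operators
are uniformly bounded, so the hypothesis gives $\|I-c_k\hat T_{I_k}\|\to0$.
Testing on $S_k$ and using Theorem \ref{thmI}, we find $c_k\to2^{d/2}/V(y)$.
Since $y$ was arbitrary, $V$ is constant.
\end{proof}

\section{Discussion and examples}\label{sec:discussion}

The smallness of the unstable set, which is an input to the proof in \cite{HK},
is here a consequence. By Kodaira's theorem, $\hat\ell^{\otimes k}$ has a
nonzero holomorphic section for large $k$. Theorem \ref{decomposition}(a) turns
it into a nonzero holomorphic section over $M$ that vanishes on
$M\setminus M_s$, so this set has measure zero. By Tonelli's theorem, the change
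of variables in the proof of Theorem \ref{decomposition}(b) then gives the norm
formulas of Theorems \ref{thmI} and \ref{thmJ} for every $k\ge1$, with the
densities allowed to take the value $+\infty$.

Our first example checks the constants. Let the circle rotate the unit sphere
$M=\mathbb{CP}^1$, with $\ell=\mathcal O(2)$ and with the equator as $Z$. Then
$V=2\pi$. Up to scale there is one invariant section of $\ell^{\otimes k}$, and
its squared magnitude at height $u$ is $(1-u^2)^k$. Hence
\[
I_k=(k/2\pi)^{1/2}\,2\pi\int_{-1}^1(1-u^2)^k\,du\longrightarrow
2^{-1/2}\cdot2\pi ,
\]
as Theorem \ref{thmI} predicts.

Our second example shows that Theorem \ref{thmB} does require $k$ to be large.
Let $m$ be even, and let $M$ be the projective space of complex $m\times m$
matrices, with $\ell=\mathcal O(m)$ and the Fubini--Study metric. The group
$G=PSU(m)$ acts by left multiplication, and the action lifts to $\ell$. The
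moment map at $[A]$ is a multiple of the traceless part of
$AA^*/\operatorname{tr}(AA^*)$. So $Z$ consists of the classes of unitary
matrices, which form one free orbit, and the target of $B_k$ is one-dimensional
for every $k$. But $K=\mathcal O(-m^2)$, so
\[
\ell^{\otimes k}\otimes\sqrt K=\mathcal O\bigl(m(k-m/2)\bigr).
\]
This bundle has no nonzero holomorphic section when $k<m/2$. No threshold for
$k$ can therefore serve for all $M$ and $G$.

\end{document}
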